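\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\arraystretch}{1.4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\M}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\allowdisplaybreaks

\title{The complete list of one-product convolution identities for the mock theta functions $\phi$, $\psi$ and $\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

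\begin{abstract}
Bradley-Thrush, Garvan, Kalita and Rolen found 18 identities in which one of the third order mock theta functions $\phi(\pm q)$, $\psi(\pm q)$, $\nu(\pm q)$, multiplied by $(q;q)_\infty^3$, $(-q;-q)_\infty^3$ or $(q^4;q^4)_\infty^3$, equals a single infinite product plus the double series prescribed by holomorphic projection. We allow every multiplier $(\zeta q^t;\zeta q^t)_\infty^3$, with $t$ a positive rational number and $\zeta$ a root of unity, and determine all identities of this shape. There are exactly 264. They form 13 orbits under the modular group, and the known identities fill three of these. We give an explicit identity in each orbit.

We also prove two general results. For every torsion specialization of Dyson's rank function and every unary theta multiplier of weight $3/2$, we evaluate the modular side of the convolution identity as a finite sum of theta quotients. For an arbitrary mock theta function of weight $1/2$, we show that only finitely many dilations and twists of a given multiplier can produce a single product.
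\end{abstract}

\maketitle

\section{Introduction}

Multiplying a generating function by a theta series is an old way of finding recurrences for its coefficients. Euler's recurrence for the partition function arises in this way, and so does the Hurwitz--Kronecker relation for class numbers. When the generating function is mock modular, the tool that explains such relations is holomorphic projection. Imamo\u{g}lu, Raum and Richter \cite{IRR} applied it to Ramanujan's $f(q)$ and $\omega(q)$. Mertens \cite{Mertens} described the general shape of the resulting relations, and relations of higher weight for third order functions appear in \cite{ORR,Wang}. Li and Schwagenscheidt \cite{LS} used related indefinite theta series to construct mock modular forms with any given unary shadow.

In these relations the product of a mock theta function and a theta series differs from an explicit double series by a modular or quasimodular form. That form is usually identified case by case. The best outcome is that it is a single infinite product, and Bradley-Thrush, Garvan, Kalita and Rolen \cite[Theorem A]{BGKR} recently showed that this happens for
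\[
\phi(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\psi(q):=\sum_{n\ge1}\frac{q^{n^2}}{(q;q^2)_n},\qquad
\nu(q):=\sum_{n\ge0}\frac{q^{n^2+n}}{(-q;q^2)_{n+1}}.
\]
Write $\e(z):=e^{2\pi iz}$, $q:=\e(\tau)$ with $\tau\in\HH$, and $J_k:=(q^k;q^k)_\infty$. The first of their identities, which had been conjectured by Garvan, is
\[
J_1^3\,\psi(q)=\frac{J_2^7}{6J_4^3}-\frac12\sum_{m\ge1}\sum_{1\le n\le 3m/2}\leg{-4}{m}\leg n6\Big(m-\frac23n\Big)q^{\frac{m^2}8-\frac{n^2}{24}-\frac1{12}},
\]
where $\leg ab$ is the Kronecker symbol.

This paper finds all identities of this shape. Let $h$ be one of the six functions $\phi(\pm q)$, $\psi(\pm q)$, $\nu(\pm q)$. We call $\phi$, $\psi$ or $\nu$ the \emph{letter} of $h$. Put $(\rho,c):=(-\frac1{24},\frac1{24})$ for the letters $\phi,\psi$ and $(\rho,c):=(\frac13,\frac23)$ for $\nu$, and define $w$ and $h^*$ by
\[
\begin{array}{c|cccccc}
h&\phi(q)&\phi(-q)&\psi(q)&\psi(-q)&\nu(q)&\nu(-q)\\\hline
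w(n)&-\leg n6&-\leg n{12}&\frac12\leg n6&\frac12\leg n{12}&(-1)^n\leg n3&-(-1)^n\leg n3\\
h^*&\psi(q)&\nu(-q)&\phi(q)&\nu(q)&\psi(-q)&\phi(-q)
\end{array}
\]
For $t\in\Q_{>0}$ and a root of unity $\zeta$, put $\sigma:=\sqrt{8c/t}$ and define $E_h(t,\zeta)$ by
\begin{equation}\label{eq:def}
(\zeta q^t;\zeta q^t)_\infty^3\,h=E_h(t,\zeta)-\sum_{m,n\ge1}\leg{-4}m w(n)\,(m-\sigma n)_+\,(\zeta q^t)^{\frac{m^2-1}8}q^{-cn^2-\rho},
\end{equation}
where $y_+:=\max(y,0)$. This double series is the one produced by holomorphic projection, and Lemma~\ref{lem:finite} rewrites it with finitely many terms for each power of $q$. The 18 identities of \cite{BGKR} are the cases $(t,\zeta)=(4,1),(1,1),(1,-1)$.

By a \emph{product} we mean a non-zero constant times a power of $q$ times finitely many factors $(\xi q^a;\xi'q^b)_\infty^{\pm1}$ with $a,b>0$ and $|\xi|=|\xi'|=1$. A product has no zero in $\HH$. There is a unique way to write
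\begin{equation}\label{eq:ABD}
t=2A/D,\quad \zeta=\e(B/D),\qquad A\ge1,\quad 0\le B<D,\quad \gcd(A,B,D)=1
\end{equation}
with integers $A,B,D$. The \emph{degree} of the triple $(h,t,\zeta)$ is $N:=AD$. When $N$ is even, its \emph{type} is the letter of $h$ if $A$ is even, and the letter of $h((-1)^Bq)^*$ if $A$ is odd. The identities of \cite{BGKR} are those of degree $2$. Our main result is the following.

\begin{lthm}\label{thm:A}
The series $E_h(t,\zeta)$ is a product if and only if $N=1$ or one of the following holds:
\begin{enumerate}
\item[a.] the type is $\phi$ and $N\in\{2,4,6,10,12\}$;
\item[b.] the type is $\psi$ and $N\in\{2,4,6\}$;
\item[c.] the type is $\nu$ and $N\in\{2,6,8,10\}$.
\end{enumerate}
In all other cases $E_h(t,\zeta)$ has a zero in $\HH$ and does not vanish identically. Exactly $264$ triples give a product. Each of the resulting identities is a modular transform of one of the identities
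\begin{equation}\label{eq:list}
J_t^3\,h=P-\sum_{m\ge1}\sum_{1\le n\le\lambda m}\leg{-4}m w(n)\,(m-\mu n)\,q^{\frac{t(m^2-1)}8-cn^2-\rho}
\end{equation}
listed in Table~\ref{tab:main}.
\end{lthm}

\begin{table}[ht]
\caption{The identities \eqref{eq:list}. Here $N=t/2$.}\label{tab:main}
\[
\begin{array}{|c|c|c|c|l|}\hline
h&t&\lambda&\mu&P\\\hline
\phi(q)&2&2&1/2&\frac12J_2^{10}/(J_1^3J_4^3)\\
&4&3&1/3&\frac13J_2^7/J_1^3\\
&8&24/5&1/5&\frac15J_2^7J_8^3/(J_1^3J_4^3)\\
&12&6&1/6&-\frac16q^{-1}J_2^5J_6^2/(J_3J_4^2)\\
&20&15/2&1/8&-\frac18q^{-2}J_2^{10}J_{10}/(J_1^3J_4^4)\\
&24&8&1/8&-\frac18q^{-2}J_2^{10}J_8J_{12}^2/(J_1^3J_4^5J_6)\\\hline
\psi(q)&2&2&1/2&\frac14J_2^{10}/(J_1^3J_4^3)\\
&4&3&1/3&\frac13J_2^7/J_1^3\\
&8&24/5&1/5&\frac25J_2^7J_8^3/(J_1^3J_4^3)\\
&12&6&1/6&\frac1{12}q^{-1}J_2^{14}J_3J_{12}/(J_1^6J_4^5J_6)\\\hline
\nu(q)&2&1/2&2&J_2J_4^3\\
&4&3/4&1&J_4^6/J_2^2\\
&12&3/2&2/3&-\frac13q^{-1}J_1^3J_4^4J_6^2/(J_2^4J_3)\\
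&16&3/2&1/2&-\frac12q^{-1}J_1^2J_4^3J_8J_{16}/J_2^3\\
&20&15/8&1/2&-\frac12q^{-1}J_1^2J_4^2J_{10}^5/(J_2^3J_5^2)\\\hline
\end{array}
\]
\end{table}

\begin{remark}
The three rows with $t=4$ generate the identities of \cite{BGKR}, and the three rows with $t=2$ lie in a single orbit. As an illustration, $E_{\psi(q)}(t,1)$ is a product precisely for
\[
t\in\{\tfrac16,\tfrac15,\tfrac13,\tfrac12,1,\tfrac43,\tfrac32,2,3,4,5,8,12\}.
\]
\end{remark}

For the remaining triples one may still ask for a closed form. We give one for all torsion specializations of Dyson's rank function $R(x;q):=\sum_{n\ge0}q^{n^2}/((xq;q)_n(q/x;q)_n)$. We normalize it through its classical Lambert series:
\[
\mathcal R(z):=\frac{\e(z/2)}{\eta(\tau)}\sum_{k\in\Z}\frac{(-1)^kq^{k(3k+1)/2}}{1-\e(z)q^k}=\frac{q^{-1/24}\e(z/2)}{1-\e(z)}R(\e(z);q).
\]
Fix $r,s\in\Q$, not both integers. Put $\varpi(n):=\leg{12}{n-6r}\e(-ns/2)$ for $n\in6r+\Z$, and $\varpi(n):=0$ for other $n\in\Q$. With $\sgn0:=0$, define
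\begin{equation}\label{eq:M}
\begin{aligned}
\M_\xi(z):={}&q^{-3r^2/2}\,\e(-3r(s+z))\,\mathcal R(r\tau+s+z)\\
&+\frac12\sum_n\big(\sgn(n-6r)-\sgn(n-\xi)\big)\varpi(n)\,\e(-nz/2)\,q^{-n^2/24}.
\end{aligned}
\end{equation}
The sum is finite, and $\M_0(0)$ is the mock theta function attached to $r\tau+s$.

Let $\chi$ be an odd periodic function on $\Z$, extended by zero to $\Q$, and let $d\in\Q_{>0}$. If $d$ is a square in $\Q$, put $\lambda:=\sqrt d$. Otherwise choose $\alpha,\beta\in\Q_{>0}$ with $\alpha^2-d\beta^2=1$ such that $\chi(m)\varpi(n)$ is invariant under $(m,n)\mapsto(\alpha m+\beta n,d\beta m+\alpha n)$, and put $\lambda:=(\alpha-1)/\beta$. A suitable power of an integral Pell solution has this property. Let $L>0$ be an even integer such that $Lr$, $Ls$, $\lambda L/2$ are integers and $p:=6\lambda L/d$ is an integral period of $\chi$. Put
\[
K:=3L^2(1-\lambda^2/d),\qquad z_{jk}:=(j-r)\tau+k-s,\qquad \Theta(z):=\sum_{m\in\Z}\chi(m)\e(mz/2)q^{dm^2/24}.
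\]
Let $C:=\sum_{m=1}^p\chi(m)\varpi(\lambda m)$ if $d$ is a square, and $C:=0$ otherwise. We use the Jacobi theta functions
\[
\vartheta_1(z):=2\sum_{n\ge0}(-1)^nq^{(2n+1)^2/8}\sin((2n+1)\pi z),\qquad\vartheta_3(z):=\sum_{n\in\Z}q^{n^2/2}\e(nz).
\]

\begin{lthm}\label{thm:B}
With this notation,
\begin{multline*}
\M_0(0)\sum_{m\ge1}\chi(m)mq^{\frac{dm^2}{24}}+\frac12\sum_{m\ge1}\sum_{0<|n|<\lambda m}\chi(m)\varpi(n)\Big(m\sgn n-\frac n\lambda\Big)q^{\frac{dm^2-n^2}{24}}\\
=\frac{C\,\vartheta_3''(0)}{4\pi^2\lambda L\,\vartheta_3(0)}-\frac{\eta^5(\tau)}{\lambda L^2}\sum_{j,k=0}^{L-1}(-1)^{j+k}\e(-3rk)\,q^{\frac32(j-r)^2}\frac{\Theta(\lambda z_{jk})}{\vartheta_1(z_{jk}/L)^2}\left(\frac{\vartheta_3(z_{jk}/L)}{\vartheta_3(0)}\right)^{K+2}.
\end{multline*}
\end{lthm}

\begin{remark}
For $(r,s)=(0,\frac14),(\frac14,0),(\frac12,\frac14)$, the function $\M_0(0)$ equals $\frac i{\sqrt2}q^{-1/24}\phi(q)$, $q^{-1/96}\psi(q^{1/4})$, $q^{1/3}\nu(q)$ respectively (see \cite{HM}), and the odd part of $\varpi$ is the correspondingly rescaled $w$. By Lemma~\ref{lem:finite} and the substitution $q\mapsto-q$, Theorem~\ref{thm:B} therefore evaluates every $E_h(t,\zeta)$. Here $\chi(m)=\leg{-4}m\zeta^{(m^2-1)/8}$, so each non-zero term of the sum over $j,k$ is a product. Closed forms could in principle be extracted from the expansions of Hecke-type sums in \cite{HM,MZ}. That route is discussed, and judged impractical, in \cite[Appendix III]{BGKR}.
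\end{remark}

\begin{remark}
Let $\ell\ge5$ be prime. Take $r\in\frac1\ell\Z\setminus\Z$, $s=0$, $d=3/\ell$, $\chi=\leg{-4}\cdot$, and replace $q$ by $q^\ell$. This gives the double series underlying Zagier's mock theta functions of order $\ell$ \cite{Zagier}. For $\ell=11$, Nasri-Roudsari \cite{NR} proved a six-term evaluation and deduced a conjecture of Garvan on ranks. Work on general orders is announced in \cite{BGKR}. Theorem~\ref{thm:B} covers every order, but its sum is far from the shortest possible, and we draw no conclusions about ranks.
\end{remark}

Finally, the finiteness in Theorem~\ref{thm:A} is a general phenomenon. The terms in the next statement are defined in Section~\ref{sec:prelim}.

\begin{lthm}\label{thm:C}
Let $H$ be a completed mock theta function of weight $1/2$, and let $\theta$ be a unary theta series of weight $3/2$. For all but finitely many $(A,B,D)$ as in \eqref{eq:ABD}, the projection $E\big(\theta(\frac{A\tau+B}D),H\big)$ has a zero in $\HH$ and does not vanish identically. In particular, it is not a product.
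\end{lthm}

Section~\ref{sec:prelim} establishes the transformation law of the projection when poles at the cusps are allowed. Section~\ref{sec:orbits} sorts the triples into orbits. In Section~\ref{sec:coef} we bound the order of every $E_h(t,\zeta)$ at $q=0$, using the spacing of lattice points on hyperbolas. Section~\ref{sec:A} combines these bounds with the valence formula to prove Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:B} and~\ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theta series and mock theta functions}
Write $v:=\operatorname{Im}\tau$. A \emph{unary theta series} of weight $3/2$ is a series $\theta=\sum_{m\ge1}\chi(m)mq^{am^2}$, with $a\in\Q_{>0}$ and $\chi\ne0$ odd and periodic. A \emph{completed mock theta function} is a harmonic Maass form of weight $1/2$ on a congruence subgroup, with multiplier of finite order, of the form
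\[
H=H^++\sum_{n\ge1}w(n)\operatorname{erfc}(2n\sqrt{\pi cv})\,q^{-cn^2}.
\]
Here $c\in\Q_{>0}$, the function $w\neq0$ is odd and periodic, and $H^+$ is a $q$-series whose exponents are bounded below and have bounded denominators. Both classes are stable under rational affine substitutions in $\tau$. By Poisson summation, applied to $\theta$ and to the shadow of $H$, they are also stable under the slash action of $\SL_2(\Z)$. We use the same branch of the square root in both weights.

\subsection{Holomorphic projection}
Put $\sigma:=\sqrt{c/a}$ and
\begin{equation}\label{eq:E}
E(\theta,H):=\theta H^++\sum_{m,n\ge1}\chi(m)w(n)(m-\sigma n)_+\,q^{am^2-cn^2}.
\end{equation}
When $\theta H$ is bounded at the cusps, this is its holomorphic projection \cite{IRR,Mertens}. Boundedness fails for most of our multipliers, so we prove the transformation law directly. The proof integrates a Siegel theta series along a geodesic, in the manner of Charollois and Li \cite{CL}.

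\begin{prp}\label{prp:proj}
There is a constant $\kappa=\kappa(\theta,H)$, which scales linearly with each argument, such that $E^*(\theta,H):=E(\theta,H)+\kappa/v$ satisfies
\[
E^*(\theta,H)|_2\gamma=E^*(\theta|_{3/2}\gamma,H|_{1/2}\gamma)\qquad(\gamma\in\SL_2(\Z)).
\]
\end{prp}

\begin{proof}
Let $W(x,y)$ be a periodic function on a lattice $\sqrt{2a}\,\Z\times\sqrt{2c}\,\Z$, odd in each variable. For real $s$, define $x_s\pm y_s:=(x\pm y)e^{\mp s}$ and $G_s:=\sqrt v\,e^{-2\pi vy_s^2}$, and set
\[
\Psi_s(W):=\sum_{x,y}W(x,y)\Big(x_s^2-\frac1{4\pi v}\Big)G_s\,e^{\pi i\tau(x^2-y^2)}.
\]
This is the Siegel theta series for the polynomial $x_s^2$. By \cite[Theorem 4.1]{Borcherds}, we have $\Psi_s(W)|_2\gamma=\Psi_s(W\gamma)$, where $W\mapsto W\gamma$ is the Weil representation. This action is independent of $s$ and preserves oddness in each variable.

Put $I(W):=-2^{-1/2}\int_0^\infty e^{-s}\Psi_s(W)\,ds$. Since $dy_s/ds=-x_s$,
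\[
e^{-s}\Big(x_s^2-\frac1{4\pi v}\Big)G_s=\frac d{ds}\left(\frac{e^{-s}G_s}{4\pi v}-\frac{x-y}{2\sqrt2}\erf(\sqrt{2\pi v}\,y_s)\right).
\]
The sum of the absolute values of the terms of $\Psi_s(W)$ with $x\ne y$ is bounded for $s\ge0$. If $\sigma\notin\Q$, this holds because $|x^2-y^2|$ is bounded below on non-zero lattice vectors, so the lattices $\{(x_s,y_s)\}$ are uniformly discrete. If $\sigma\in\Q$, it holds because $x+y$ and $x-y$ lie in a discrete subgroup of $\mathbb R$. We may therefore integrate these terms one at a time.

The terms with $x=y$ have integral $(4\pi v)^{-1}\sum_xW(x,x)(e^{-S}G_S-G_0)$ over $[0,S]$. Here $\sum_xW(x,x)e^{-S}G_S$ is a Riemann sum, whose limit as $S\to\infty$ is independent of $\tau$. The terms $G_0$, summed over the whole lattice, cancel by oddness. Grouping the four points $(\pm x,\pm y)$, we obtain
\begin{equation}\label{eq:I}
I(W)=\sum_{x,y>0}W(x,y)\Big(x\operatorname{erfc}(\sqrt{2\pi v}\,y)-(x-y)_+\Big)e^{\pi i\tau(x^2-y^2)}-\frac\kappa v,
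\end{equation}
where the series converges absolutely and $\kappa$ is linear in $W$.

Now take $W(\sqrt{2a}\,m,\sqrt{2c}\,n):=\chi(m)w(n)/\sqrt{2a}$. Then \eqref{eq:I} says that $E^*(\theta,H)=\theta H-I(W)$. Let $W'$ be attached in the same way to $\theta|\gamma$ and $H|\gamma$. The two sides of the asserted identity differ by $I(W')-I(W\gamma)$, and $\partial/\partial\bar\tau$ sends each side to a constant multiple of $v^{-2}$. Differentiating \eqref{eq:I} therefore gives
\[
\sum_{x,y>0}(W'-W\gamma)(x,y)\,xy\,e^{\pi i\tau x^2-\pi i\bar\tau y^2}=0.
\]
Hence $W'=W\gamma$, and the identity follows.
\end{proof}

\section{Transformations and orbits}\label{sec:orbits}

In this section and in Section~\ref{sec:A}, the group $\SL_2(\Z)$, with its usual generators $S$ and $T$, acts on the variable $\tau':=2\tau$. Let $H_h$ be the function with holomorphic part $q^\rho h$ and with the data $w,c$ of the introduction. We need the following theorem of Klein and Kupka \cite[Theorem 3.21]{KK}. It is quoted in \cite[Theorem 3.1]{BGKR}, and we have written out the Eichler integrals.

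\begin{theorem}\label{thm:KK}
The vector $(H_{\phi(q)},H_{\phi(-q)},2H_{\psi(q)},2H_{\psi(-q)},\sqrt2H_{\nu(q)},\sqrt2H_{\nu(-q)})$ is a harmonic Maass form of weight $1/2$ in $\tau'$. The substitution $T$ exchanges the components indexed by $h(q)$ and $h(-q)$ and multiplies them by $\e(\rho/2)$. The substitution $S$ exchanges those indexed by $h$ and $h^*$ and multiplies them by $\sqrt{-i\tau'}$.
\end{theorem}

Let $h\mapsto h'$ be the involution that exchanges $\phi(\pm q)$ with $\psi(\pm q)$, and $\nu(q)$ with $\nu(-q)$. It commutes with both substitutions. The non-holomorphic parts cancel in the sum of the components indexed by $h$ and $h'$, and by Watson \cite{Watson},
\[
b_{\phi(q)}:=\phi(q)+2\psi(q)=\frac{J_2^7}{J_1^3J_4^3},\qquad b_{\nu(q)}:=\nu(q)+\nu(-q)=\frac{2J_4^3}{J_2^2}.
\]
Put $b_{\psi(q)}:=b_{\phi(q)}/2$, and define the other three $b_h$ by $q\mapsto-q$. Then $\SL_2(\Z)$ permutes the six quotients $H_h/(q^\rho b_h)$. For a triple $\hh=(h,t,\zeta)$, set
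\[
u_\hh:=\frac{E_h(t,\zeta)}{(\zeta q^t;\zeta q^t)^3_\infty\,b_h}.
\]
Let $\delta(\hh)$ be the least exponent in $E_h(t,\zeta)$, which is also the least exponent in $u_\hh$. From \eqref{eq:def},
\begin{equation}\label{eq:partner}
u_{(h,t,\zeta)}+u_{(h',t,\zeta)}=1.
\end{equation}

We identify $(t,\zeta)$ with the matrix $M=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$ from \eqref{eq:ABD}. These matrices represent the primitive integral matrices of determinant $N$ modulo $\SL_2(\Z)$ on the left. Thus $\SL_2(\Z)$ acts on triples on the right.

\begin{lemma}\label{lem:orbits}
We have $u_\hh\circ\gamma=u_{\hh\gamma}$. The triples of a given odd degree form one orbit. The triples of a given even degree and type $X$ form one orbit. In the latter, each $M$ occurs twice: both times with letter $X$ if $A$ is even, and once with each of the other two letters if $A$ is odd.
\end{lemma}

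\begin{proof}
The action on the six functions is transitive, and $T^2$ and $-1$ act trivially. It is therefore the regular action of $\SL_2(\mathbb F_2)$. The action on the matrices of determinant $N$ is transitive, and the stabilizer of $\operatorname{diag}(N,1)$ is $\Gamma_0(N)$. The image of $\Gamma_0(N)$ modulo $2$ is everything for odd $N$ and is $\{1,T\}$ for even $N$. So there is one orbit for odd $N$. For even $N$ there are three, represented by $(X(q),2N,1)$, and each $M$ occurs twice in each of them.

Let $N$ be even. The first column of $\operatorname{diag}(N,1)\gamma$ is even exactly when $\gamma\equiv1$ or $T\pmod2$. Hence the members of the orbit with $A$ even have letter $X$. If $A$ is odd, the first column of $MT^BS$ is even, so the orbit of the triple is given by its type. The two functions $X(\pm q)^*$ have the two letters other than $X$, which proves the last assertion.

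Up to a constant, $q^{t/8+\rho}E_h(t,\zeta)$ is $E(\eta^3(M\tau'),H_h)$. The first assertion therefore follows from Proposition~\ref{prp:proj} once we know that $\kappa=0$. For a triple $(h,2N,1)$, the matrix $T^2$ multiplies both $E$ and $E^*$ by $\e(N/4+\rho)\ne1$, so $\kappa=0$. Then $E^*$ is holomorphic throughout the orbit, so $\kappa=0$ for every triple.
\end{proof}

We shall see that $\delta$ is always finite. For an orbit $\mathcal O$, put $\Sigma(\mathcal O):=\frac12\sum_{\hh\in\mathcal O}\delta(\hh)$. The product of the $u_\hh$ over $\mathcal O$ is a polynomial in $j(\tau')$ of degree $-\Sigma(\mathcal O)$. Thus $\Sigma(\mathcal O)\le0$, and
\begin{equation}\label{eq:val}
\text{the series $E_h(t,\zeta)$ belonging to $\mathcal O$ have zeros in $\HH$}\iff\Sigma(\mathcal O)<0.
\end{equation}

\section{Coefficients of weight-2 holomorphic projections}\label{sec:coef}

The first lemma is the summation over Pell orbits from \cite[Section 4]{BGKR}, stated for general weights.

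\begin{lemma}\label{lem:finite}
Let $W$ be a bounded function on $\Z^2$, odd in $n$ and extended by zero to $\Q^2$. Let $g(m,n)=(\alpha m+\sigma^2\gamma n,\gamma m+\alpha n)$, where $\alpha,\gamma,\sigma^2\in\Q_{>0}$ and $\alpha^2-\sigma^2\gamma^2=1$. Suppose that $W\circ g=\epsilon W$ with $\epsilon=\pm1$. Put $\lambda:=\gamma/(\alpha+1)$ and $\mu:=(\alpha+\epsilon)/\gamma$. Then, summing over the pairs with a fixed positive value of $m^2-\sigma^2n^2$,
\[
\sum_{m,n\ge1}W(m,n)(m-\sigma n)=\sum_{1\le n\le\lambda m}W(m,n)(m-\mu n),
\]
where terms with $n=\lambda m$ are halved.
\end{lemma}

\begin{proof}
The map $g$ multiplies $m-\sigma n$ by $\varepsilon:=\alpha-\sigma\gamma\in(0,1)$, and it sends $(m,-\lambda m)$ to $(m,\lambda m)$. So the sector $0<n<m/\sigma$ is tiled by the images of $0\le n\le\lambda m$ under $g^k$ for $k\ge0$, and of $-\lambda m\le n\le0$ under $g^k$ for $k\ge1$. The images of $(m,n)$ and $(m,-n)$ contribute
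\[
W(m,n)\,\frac{(m-\sigma n)-\epsilon\varepsilon(m+\sigma n)}{1-\epsilon\varepsilon}=W(m,n)(m-\mu n).
\]
When $n=\lambda m$, each image has been counted twice.
\end{proof}

The second lemma uses the triangle-area argument for lattice points on convex curves, which goes back to Jarn\'{\i}k \cite{Jarnik}.

\begin{lemma}\label{lem:gap}
Let $(m_0,n_0),(m_1,n_1),\dots$ be distinct points with positive coordinates on $m^2-\sigma^2n^2=Q>0$, in increasing order. Suppose that they lie in a coset of a lattice of covolume $\ell\ge1$. Put $y_i:=m_i-\sigma n_i=Q/(m_i+\sigma n_i)$, reading missing terms as $0$.
\begin{enumerate}
\item If $Q\le\frac83\ell\sigma$, then $\sum_{j\ge i}y_j\le\frac43(y_i+y_{i+1})$.
\item If $Q\le K\sigma$ with $K\ge1$, then $\sum_{j\ge i}y_j\ll K^{1/3}y_i$, with an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Three of the points are never collinear, so they span a triangle of area at least $\ell/2$. Compute this area in the coordinates $m\mp\sigma n$. With $R:=y_i/y_{i+2}$, we get
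\[
\frac{2\ell\sigma}Q\le\frac{(y_i-y_{i+1})(y_{i+1}-y_{i+2})(y_i-y_{i+2})}{y_iy_{i+1}y_{i+2}}\le\frac{(\sqrt R-1)^2(R-1)}R.
\]
The right side increases with $R$, equals $3/4$ at $R=4$, and is at most $(R-1)^3$. So $R\ge4$ in (1) and $R\ge1+K^{-1/3}$ in (2). Now sum two geometric series.
\end{proof}

We return to \eqref{eq:def}. Let $m_*$ be the least odd integer greater than $\sigma$. If $\sigma<1$, let $n_*$ be the largest integer below $1/\sigma$ with $w(n_*)\ne0$.

\begin{prp}\label{prp:delta}
The following bounds hold for every $\zeta$.
\begin{enumerate}
\item If $\sigma<1$, then $\delta\le-(cn_*^2+\rho)$. For the letter $\phi$ and $t\in\{5,7\}$, this is to be replaced by $\delta\le1$.
\item If $\sigma\ge1$, then $\delta=0$ for the letter $\phi$, and $\delta\le t(m_*^2-1)/8$ for the letter $\psi$.
\item If $\sigma\ge1$ and the letter is $\nu$, then $\delta\le\min\big(0,t(m_*^2-1)/8-1\big)$. For $t\in\{\frac13,\frac15,\frac16\}\cup[\frac1{10},\frac{16}{147}]$, this is to be replaced by $\delta\le t$.
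\end{enumerate}
\end{prp}

\begin{proof}
Applying $T$, we may assume that $h$ is $\phi(q)$, $\psi(q)$ or $\nu(q)$. We consider only pairs with $\leg{-4}mw(n)\ne0$. They lie in a coset of a lattice of covolume $\ell$, where $\ell=4$ for $\phi,\psi$ and $\ell=2$ for $\nu$. Consecutive values of $n$ with $w(n)\neq0$ differ by at most $\ell$.

The pairs contributing to one exponent share a value of $Q=m^2-\sigma^2n^2$. We number them as in Lemma~\ref{lem:gap}. The $i$th pair contributes a term of modulus $y_i$, or $y_i/2$ for $\psi$, and $y_i<Q/(2\sigma n_i)$. In each case we exhibit a non-zero coefficient.

\emph{Proof of (1).} Take $(m_0,n_0)=(1,n_*)$. Then $Q<\min(1,2\ell\sigma)$ and $y_0>Q/2$. For $i\ge1$ we have $m_i\ge3$ and $y_i<Q/(2m_i-0.2)$. Lemma~\ref{lem:gap} gives
\[
Y:=\sum_{i\ge1}y_i<\tfrac43\big(\tfrac1{5.8}+\tfrac1{9.8}\big)Q<0.37\,Q<y_0.
\]
The left side of \eqref{eq:def} has no term with this exponent unless $h=\phi(q)$ and $n_*=1$. In that remaining case $\frac15\le\sigma<1$, and the constant term of $E_h$ has modulus at least $\sigma-Y$. The contributing pairs satisfy
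\[
t(m^2-1)/8=(n^2-1)/24\in\{0,1,2,5,7,12,15,22,26,35,40,51,\dots\}.
\]
\begin{itemize}
\item If $m_1\ge7$, or if there is no second pair, then $Y<\frac43(\frac1{13.8}+\frac1{17.8})<\frac15$.
\item If $m_1=5$ and $3t\le15$, then $Y<\frac43(\frac1{9.8}+\frac1{13.8})<0.24<\sigma$.
\item If $m_1=5$ and $3t>15$, then $3t=22$. Now $m=7$ does not occur, and $Y<\frac43(\frac1{9.8}+\frac1{17.8})<0.212<\sigma$.
\item If $m_1=3$, then $t\in\{1,2,5,7\}$. For $t\le2$ we have $\sigma>0.4>Y$.
\end{itemize}
For $t=5,7$ we use the coefficient of $q^1$, to which the left side of \eqref{eq:def} contributes $1$. Here $Q=1+23\sigma^2<\min(2.54,\frac{32}3\sigma)$, and $m=1,3$ do not occur. Hence $\sum y_i<\frac43(\frac19+\frac1{13})Q<1$.

\emph{Proof of (2).} Here $t\le\frac13$, so all exponents in the double series are positive. This settles $\phi$. For $\psi$, take $(m_0,n_0)=(m_*,1)$. Since $m_*\le\sigma+2\le3\sigma$, we have $Q\le8\sigma$ and $y_0\ge Q/(4\sigma)$. The other $y_i$ have sum less than $\frac43(\frac1{10}+\frac1{14})Q/\sigma<y_0$. The exponent is $(m_*^2-1)/(24\sigma^2)<1$, so the left side of \eqref{eq:def} does not contribute.

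\emph{Proof of (3) when $t(m_*^2-1)/8<1$.} This condition reads $m_*^2-1<\frac32\sigma^2$, and it implies $m_*<1.3\sigma$. Take $(m_0,n_0)=(m_*,1)$, whose exponent is negative. Then $Q<4.6\sigma$ and $y_0>Q/(2.3\sigma)>\frac37Q/\sigma$. If $n_1\ge4$, the other $y_i$ have sum less than $0.3\,Q/\sigma$.

Suppose that $n_1=2$. Then $y_0/2<y_1<y_0\le2$, so the odd integer $2m_0-m_1=2y_0-y_1$ equals $1$. A pair with $n=4$ would have $m^2=16m_0^2-20m_0+5$, which lies strictly between $(4m_0-3)^2$ and $(4m_0-2)^2$. A pair with $n=5$ would have $m^2=25m_0^2-32m_0+8$, which lies strictly between $(5m_0-4)^2$ and $(5m_0-3)^2$. So $n_2\ge7$, and the other $y_i$ have sum less than $\frac43(\frac14+\frac1{14})Q/\sigma=\frac37Q/\sigma$.

\emph{Proof of (3) when $t(m_*^2-1)/8\ge1$.} Now
\[
\sigma^2\in[1,\tfrac{16}3]\cup[9,16]\cup[25,32]\cup[49,\tfrac{160}3].
\]
In the first three intervals, consider the constant term. The left side of \eqref{eq:def} contributes $1$, and $Q=1+\sigma^2/2<3.01\sigma$. If $n_0\ge4$, then $\sum y_i<0.3\,Q/\sigma<1$. Otherwise $t(m_0^2-1)/8\in\{1,3\}$, so $t\in\{3,1,\frac12,\frac13,\frac15,\frac16\}$.

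For $t=3,\frac12$ we have $n_0=2$ and $\sum y_i<Q/(2\sigma)<1$. For $t=1$ the first two pairs are $(3,1)$ and $(5,2)$. The others have $n\ge10$ and contribute less than $0.21$ in total. Moreover $\operatorname{Re}(1+y_0\zeta-y_1\zeta^3)>0.22$, as one sees by minimizing $1+(y_0+3y_1)X-4y_1X^3$ over $[-1,1]$.

There remain $t=\frac13,\frac15,\frac16$ and the fourth interval. We use the coefficient of $q^t$. The left side of \eqref{eq:def} contributes $-3\zeta$, and $Q=9+\sigma^2/2<5\sigma$. If $n_0\ge2$, then $\sum y_i<Q/(2\sigma)<3$. A pair with $n=1$ requires $9+\frac32\sigma^2$ to be the square of an integer, which happens only for $t=\frac15$. In that case $y_0=7-\sigma<1.84$ and $n_1\ge7$, so $y_1<0.31$ and again $\sum y_i<3$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{The identities}
We first show that the double series in \eqref{eq:def} and \eqref{eq:list} agree. For $t=12$ this is immediate, since $\mu=\sigma=1/\lambda$. For the other rows, apply Lemma~\ref{lem:finite} with the following values of $(\alpha,\gamma,\epsilon)$:
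\[
\begin{array}{c|cccccc}
t&2&4&8&16&20&24\\\hline
\phi,\psi&(5,12,1)&(7,24,1)&(49,240,-1)&&(31,240,-1)&(17,144,1)\\
\nu&(5,3,1)&(7,6,-1)&&(7,12,-1)&(31,60,-1)&
\end{array}
\]
The terms with $n=\lambda m$ vanish, because $m=\mu n$ when $\epsilon=1$ and $3\mid n$ when $\epsilon=-1$.

Next consider a triple with $t<12$ in one of the 13 listed orbits. We claim that $\delta\ge0$, except that $\delta\ge-\frac15$ when the letter is $\nu$ and $t=\frac45$. Write $t=r/s$ in lowest terms, so that $r\le8$. All exponents lie in $\frac1s\Z$, and any negative exponent exceeds $-t/8-\rho$. This proves the claim for the letters $\phi,\psi$, and for $\nu$ when $3r+8s\le24$.

By Lemma~\ref{lem:orbits}, the other values that occur with the letter $\nu$ are $t=\frac43,\frac13,\frac15,\frac45,\frac32,\frac16$. An exponent $-k/s$ requires $3rm^2-16sn^2=3r+8s-24k>0$. A failure of the claim would thus give a solution with $3\nmid n$ of, respectively,
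\begin{gather*}
m^2-4n^2=1,\qquad m^2-16n^2=1,\qquad 3m^2-80n^2=19,\\
3m^2-20n^2=1,\qquad (3m)^2-32n^2=1,\qquad m^2-32n^2\in\{1,9\}.
\end{gather*}
The first two force $n=0$. The next two are impossible modulo $5$ and $4$ respectively. The last two force $3\mid n$: for the value $1$ because the fundamental solution is $17+3\sqrt{32}$, and for the value $9$ by reduction modulo $3$. This proves the claim.

Fix a row of Table~\ref{tab:main} and put $u:=u_{(h,t,1)}$. The stabilizer of the triple is $\Gamma(2)\cap\Gamma_0(N)$. So, as a function of $\tau$, $u$ is modular on $\Gamma_0(\operatorname{lcm}(4,t))$, and its expansions at the cusps are the $u_\hh$ in its orbit. If $t\le8$, then $u$ has no poles and is constant. The constant term of $E_h(t,1)$ is $\mu$, $(1-\mu)/2$ or $1$ for $\phi$, $\psi$ or $\nu$. This proves these rows.

Let $t\ge12$. The only possible poles of $u$ are at $\infty$ and, for $(\nu,20)$, a simple pole at the cusp $1/4$. That cusp has width $5$ and corresponds to $(A,D)=(2,5)$. By the standard criterion and order formula for eta quotients \cite[Theorems 1.64 and 1.65]{Ono}, $P/(J_t^3b_h)$ is a modular function on $\Gamma_0(t)$ with the divisor shown below, where $[k]$ denotes the cusp $1/k$. The series $P$ and $E_h(t,1)$ both have the expansion shown, up to $O(q^2)$.
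\[
\begin{array}{c|l|l}
(h,t)&\text{expansion}&\text{divisor}\\\hline
(\phi,12)&-\frac16(q^{-1}-5q)&[1]-[12]\\
(\psi,12)&\frac1{12}(q^{-1}+6+13q)&[2]-[12]\\
(\nu,12)&-\frac13(q^{-1}-3+4q)&[1]-[12]\\
(\nu,16)&-\frac12(q^{-1}-2+2q)&[1]-[16]\\
(\phi,20)&-\frac18(q^{-2}+3q^{-1}-1-8q)&[1]+[2]-2[20]\\
(\nu,20)&-\frac12(q^{-1}-2+2q)&[1]+[10]-[4]-[20]\\
(\phi,24)&-\frac18(q^{-2}+3q^{-1}-1-8q)&[1]+[2]-2[24]
\end{array}
\]
Hence $u-P/(J_t^3b_h)$ vanishes to order at least two at $\infty$ and has at most one pole, counted with multiplicity. It is therefore zero, which proves \eqref{eq:list}.

By Lemma~\ref{lem:orbits} and the transformation law of $\eta$, every $E_h(t,\zeta)$ in these orbits is a product. For $N=2,4,6,8,10,12$ there are $3,6,12,12,18,24$ matrices $M$. So the number of triples is $6+126+42+90=264$.

\subsection{There are no other identities}
For $x>1$ and a letter $X$, let $U_X(x)$ be the bound of Proposition~\ref{prp:delta} at $t=2x$, and let $V_X(x)$ be $x$ times the bound at $t=2/x$. Define the integer $k=k(x)\ge0$ by $2k-1\le\sqrt{x/6}<2k+1$. The proposition gives the following.
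\begin{itemize}
\item $U_\phi$ and $U_\psi$ equal $0,-1,-2$ on $(1,\frac{25}6]$, $(\frac{25}6,\frac{49}6]$, $(\frac{49}6,\frac{121}6]$, and are at most $-5$ afterwards. The exceptions are $U_\phi(\frac52)=U_\phi(\frac72)=1$.
\item $U_\nu$ equals $0,-1,-3$ on $(1,\frac83]$, $(\frac83,\frac{32}3]$, $(\frac{32}3,\frac{128}3]$, and is smaller afterwards.
\item If $k\ge1$, then $U_X\le-(6k^2-8k+3)$ for every $X$. Indeed, $n_*\ge12k-7$ for $\phi,\psi$ and $n_*\ge3k-2$ for $\nu$.
\item $V_\phi=0$ and $V_\psi=k(k+1)$.
\item $V_\nu=2$ on $\{6,10,12\}\cup[\frac{147}8,20]$. Elsewhere $V_\nu=\min(0,\frac14(m_*^2-1)-x)$, where $m_*$ is the least odd integer greater than $\sqrt{8x/3}$.
\end{itemize}

For $AD=N$, the number of values of $B$ is $\wt(A,D):=D\varphi(g)/g$, where $g=\gcd(A,D)$ and $\varphi$ is Euler's function. With $x=A/D$ we have $\wt(D,A)=x\wt(A,D)$. We pair $(A,D)$ with $(D,A)$. Triples with $A=D$ have $t=2$, and so $\delta\le0$. By Lemma~\ref{lem:orbits},
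\begin{equation}\label{eq:sum}
\Sigma(\mathcal O)\le\sum_{AD=N,\ A>D}\wt(A,D)\,Z(A,D),
\end{equation}
where $Z$ is defined as follows. For odd $N$, $Z:=\sum_X(U_X(x)+V_X(x))$. For even $N$ and type $X$, $Z:=U_X(x)+V_X(x)$, except that $U_X$ is replaced by the mean over the other two letters if $A$ is odd, and $V_X$ is replaced likewise if $D$ is odd. By \eqref{eq:val}, we must show that $\Sigma<0$ for every unlisted orbit.

\emph{Odd $N\ge3$.} Here $x$ is a quotient of odd integers. For $x<6$ we have $Z\le U_\nu$. For $6\le x<54$ we have $Z\le-3+2$, or $Z\le-7+4$ on $[\frac{147}8,20]$. For $x\ge54$ we have $Z\le-3(6k^2-8k+3)+k(k+1)<0$. So no term of \eqref{eq:sum} is positive, and the term $(N,1)$ is negative.

For even $N$, call $(A,D)$ \emph{bad} if $x\in\{\frac52,\frac72\}\cup[6,\frac{32}3]$. Since $Z\le\max_XU_X+\max_XV_X$, we have $Z\le1$ for bad pairs and $Z\le0$ for all others.

\emph{Even $N\ge54$.} Let $k=k(N)\ge2$. Then
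\[
Z(N,1)\le-(6k^2-8k+3)+\tfrac12k(k+1).
\]
Pairs with $6\le x\le\frac{32}3$ have $k<D\le2k$, so their total weight is at most $k(3k+1)/2$. Together with $(N,1)$ they contribute at most $-(4k^2-9k+3)<0$.

There is one further bad pair when $N=10g^2$ or $14g^2$, and none otherwise. Its weight is $2\varphi(g)\le4k-2$, so the total is still negative if $k\ge3$. If $k=2$, such an $N$ is $56$, $90$ or $126$. The bad pairs then have total weight $2$, $6$ or $4$, while $Z(N,1)\le-8$.

\emph{Even $N$ with $22\le N\le52$.} The bad pairs are $(N/2,2)$ for $24\le N\le42$, and $(10,4)$. For each $N$ their total weight is at most $3$. For the types $\phi$ and $\psi$ we have $Z(N,1)\le-4$, which suffices. For the type $\nu$ we have $Z(N,1)\le-2$. In that case a bad pair has $Z>0$ only if $D=2$ and $A$ is even, and then its weight is $1$.

\emph{Even $N\le20$.} The right side of \eqref{eq:sum} takes the following values.
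\[
\begin{array}{c|rrrrrrrrrr}
N&2&4&6&8&10&12&14&16&18&20\\\hline
\phi&0&0&1&-1&0&0&-3&-3&-6&-1\\
\psi&0&0&0&-2&0&-1&-3&-4&-7&-2\\
\nu&0&-1&0&0&0&-4&-1&-3&-4&-3
\end{array}
\]
The only unlisted orbit with a non-negative entry has degree $10$ and type $\psi$. The orbit of degree $10$ and type $\phi$ consists of products, so it has $\Sigma=0$, and every bound used for it is attained. In particular, its triples with letter $\nu$ and $t=\frac15$ have $\delta=\frac15$. Their images under $h\mapsto h'$ have type $\psi$, and have $\delta=0$ by \eqref{eq:partner}. So \eqref{eq:sum} is strict for the type $\psi$, and $\Sigma<0$. This completes the proof of Theorem~\ref{thm:A}.\qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We insert an elliptic variable and compare poles. This method goes back to Hickerson \cite{Hickerson}, and the function $G$ below is modelled on Garvan's two-variable Hecke--Rogers identities \cite{Garvan}.

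Shifting the index in the Lambert series and applying the pentagonal number theorem gives
\[
-\e(-3z)q^{-3/2}\mathcal R(z+\tau)=\mathcal R(z)+\sum_{0<n<6}\leg{12}n\e(-nz/2)q^{-n^2/24}.
\]
Iterating this $L$ times in \eqref{eq:M}, and using $\varpi(n+6L)=\varpi(n)$, we find that
\[
\M_0(z+L\tau)=\e(3Lz)q^{3L^2/2}\M_{6L}(z).
\]
Also $\M_0(z+L)=\M_0(z)$. The poles of $\M_0$ are the points $z_{jk}$ with $j,k\in\Z$. They are simple, with residues
\begin{equation}\label{eq:res}
-\frac{(-1)^{j+k}\e(-3rk)\,q^{3(j-r)^2/2}}{2\pi i\,\eta(\tau)}.
\end{equation}

Put $\Xi_{m,n}(z):=\chi(m)\varpi(n)\e((\lambda m-n)z/2)q^{(dm^2-n^2)/24}$ and
\[
G(z):=\Theta(\lambda z)\M_0(z)+\frac12\sum_{m,n}\big(\sgn n-\sgn(n-\lambda m)\big)\Xi_{m,n}(z).
\]
When $d$ is a square, we omit the terms with $n=\lambda m$. The sum converges to an entire function. This is clear if $\lambda^2<d$. If $\lambda^2=d$, write $dm^2-n^2=y^2+2yn$ with $y=\lambda m-n$. Then $y$ runs over a discrete set of non-zero numbers and $yn\ge0$, which gives the convergence.

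We have $G(z+L)=G(z)$. Pairing $(m,n)$ with $(-m,-n)$ shows that $G'(0)/(2\pi i\lambda)$ is the left side of Theorem~\ref{thm:B}.

The number $K=3L^2-\lambda Lp/2$ is a non-negative integer. Put $F(z):=\e(Kz/L)q^{K/2}$. Completing squares, we see that $z\mapsto z+L\tau$ sends $\Xi_{m,n}$ to $F\,\Xi_{m+p,n+6L}$. It sends $\Theta(\lambda z)\M_0(z)$ to $F$ times
\[
\Theta(\lambda z)\M_{6L}(z)=\Theta(\lambda z)\M_0(z)+\frac12\sum_{m,n}\big(\sgn n-\sgn(n-6L)\big)\Xi_{m,n}(z).
\]
If $d$ is not a square, it follows that
\[
\frac{G(z+L\tau)}{F(z)}-G(z)=\frac12\sum_{m,n}\big(\sgn(n-\lambda m)-\sgn(n-\lambda m-2K/L)\big)\Xi_{m,n}(z).
\]
The involution $(m,n)\mapsto(-\alpha m+\beta n,-d\beta m+\alpha n)$ preserves $n-\lambda m$ and $dm^2-n^2$, and it changes the sign of $\chi(m)\varpi(n)$. So this sum is zero. If $d$ is a square, then $K=0$, and everything cancels except the terms on the omitted line, which add up to $C$. In both cases
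\[
G(z+L\tau)=F(z)G(z)+C.
\]

Since $\vartheta_3(z+\tau)=q^{-1/2}\e(-z)\vartheta_3(z)$ and $CK=0$, the function
\[
\left(G(Lz)+\frac C{2\pi i}\frac{\vartheta_3'(z)}{\vartheta_3(z)}\right)\frac1{\vartheta_1(z)^2}\left(\frac{\vartheta_3(z)}{\vartheta_3(0)}\right)^{K+2}
\]
is elliptic for $\Z\tau+\Z$. Its poles modulo this lattice lie among $0$ and the points $z_{jk}/L$ with $0\le j,k<L$. The last two factors are even and $\vartheta_1'(0)=2\pi\eta^3$, so the residue at $0$ is
\[
\frac1{4\pi^2\eta^6}\left(LG'(0)+\frac C{2\pi i}\frac{\vartheta_3''(0)}{\vartheta_3(0)}\right).
\]
The residue of $G(Lz)$ at $z_{jk}/L$ is $\Theta(\lambda z_{jk})/L$ times \eqref{eq:res}. The residues of an elliptic function sum to zero, and this is the asserted identity.\qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Write $E$ for the projection in the theorem. By Proposition~\ref{prp:proj}, $E+\kappa/v$ has weight $2$ on a subgroup $\Gamma$ of finite index. We may assume that $\Gamma$ fixes the coset $\SL_2(\Z)M$.

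If $\kappa\ne0$, then $E\neq0$, and we use an equivariant function as in \cite{SS}. Suppose that $E$ has no zero. Then $\Phi(\tau):=\tau+2i\kappa/E(\tau)$ is holomorphic and commutes with $\Gamma$, so it is not constant. Its image is open and omits $\Gamma\infty$, so it lies in the upper or lower half-plane. Apply the Schwarz--Pick lemma to $\tau$ and $\gamma\tau$, with $\tau$ on the axis of a hyperbolic $\gamma\in\Gamma$. It shows that $\Phi$ is a M\"obius transformation. As it commutes with $\Gamma$, it is the identity, which is absurd.

Now let $\kappa=0$. For $\gamma\in\SL_2(\Z)$, write $M\gamma=\gamma'M'$ with $M'$ as in \eqref{eq:ABD}. Then $E|\gamma$ is a non-zero multiple of the projection attached to $\theta|\gamma'$, $H|\gamma$ and $M'$. Up to scalars, only finitely many $\theta|\gamma'$ and $H|\gamma$ occur. As $\gamma$ runs over $\Gamma\backslash\SL_2(\Z)$, each $M'$ of determinant $N=AD$ occurs equally often, and there are at least $N$ such matrices. By the lemma below, for large $N$ we have $E\ne0$, and the mean of the least exponents of the $E|\gamma$ is
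\[
\ll\frac1N\sum_{AD=N}D\sqrt{A/D}=N^{-1/2}\sum_{D\mid N}1\longrightarrow0.
\]
For a form of weight $2$ without zeros, the valence formula makes this mean equal to $1/6$. It therefore remains to prove the lemma.

\begin{lemma}
Fix $\theta$ and $H$, and put $x:=A/D$. If $N$ is large, then $E\big(\theta(\frac{A\tau+B}D),H\big)$ has a non-zero term with exponent at most $C_0\sqrt x$, where $C_0$ depends only on $\theta$ and $H$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $N\to\infty$ along which the least exponent, divided by $\sqrt x$, tends to $\infty$. We may assume that $x$ converges in $[0,\infty]$. In \eqref{eq:E}, $a$ is replaced by $ax$, and $\chi(m)$ by $\chi(m)\xi^{m^2}$ with $\xi:=\e(aB/D)$. Thus $\sigma^2=c/(ax)$. A pair with $Q=m^2-\sigma^2n^2\ll\sigma$ has exponent $axQ\ll\sqrt x$.

\emph{Suppose that $x\to\infty$.} Let $m_0\ge1$ be minimal with $\chi(m_0)\ne0$, and fix a large $K$. There are $\gg K$ integers $n_0\in[m_0/\sigma-K,m_0/\sigma)$ with $w(n_0)\ne0$. Each gives $Q\ll K\sigma$ and a term of modulus $\gg Q$. By Lemma~\ref{lem:gap}(2), the pairs with the same $Q$ and with $m>\sqrt K$ contribute $O(K^{-1/6}Q)$.

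For fixed $m\in(m_0,\sqrt K]$, a pair with the same $Q$ gives a lattice point $(n_0,n)$ on the curve $n^2-n_0^2=(m^2-m_0^2)/\sigma^2$. The relevant arc is strictly convex, its length is at most $2K$, and its curvature tends to $0$. So it eventually carries at most two lattice points. This excludes at most $2\sqrt K$ values of $n_0$, and any other value gives a non-zero coefficient of the double series. The first summand of \eqref{eq:E} has only exponents $\gg x$, so we have a contradiction.

\emph{Suppose that $x\to0$.} If $H^+$ has a negative exponent, then eventually so does the projection. Suppose that the least exponent of $H^+$ is $0$, and let $m_0$ be as above. The coefficient at $Q=m_0^2$ then has a fixed non-zero modulus, up to an error $O(1/\sigma)$, by Lemma~\ref{lem:gap}(2).

Otherwise the exponents of the first summand of \eqref{eq:E} are bounded away from $0$. We repeat the previous argument with $m$ and $n$ exchanged. Take $n_0\geq1$ minimal with $w(n_0)\ne0$, and take $m_0\in(\sigma n_0,\sigma n_0+K]$ with $\chi(m_0)\neq0$. The main term is $\gg Q/\sigma$, the pairs with $n>\sqrt K$ contribute $O(K^{-1/6}Q/\sigma)$, and at most $2\sqrt K$ values of $m_0$ are excluded. Each case gives a contradiction.

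\emph{Suppose that $x$ has a finite positive limit.} Fix $n_0$ with $w(n_0)\ne0$ such that $-cn_0^2$ is below every exponent of $H^+$. Fix $m_0$ with $\chi(m_0)\ne0$ and with $m_0>\sigma n_0+1$ along the sequence. The exponent $axm_0^2-cn_0^2$ is bounded, so its coefficient eventually vanishes. That coefficient is an absolutely convergent sum $f(\xi)=\sum_mc_m\xi^{m^2}$, where the $c_m$ depend only on $x$ and $|c_{m_0}|\gg1$. Moreover, $c_m\ne0$ forces $x(m^2-m_0^2)$ to have bounded denominator.

If the denominators of $x$ tend to infinity along a subsequence, then so does the least $m\ne m_0$ with $c_m\ne0$. Such terms eventually come only from the double series, and their sum is $o(1)$ by Lemma~\ref{lem:gap}(2). This contradicts $f(\xi)=0$.

We may therefore assume that $x$ is constant, so that the order of $\xi$ tends to infinity. Let $\mathbb K$ be the field generated by the values of $\chi$ and $w$ and by the finitely many coefficients of $H^+$ that enter $f$. On the roots of unity of any given order, $f$ agrees with a polynomial over $\mathbb K$. This is clear if $\sigma\in\Q$. Otherwise it follows from Lemma~\ref{lem:finite}, with $g$ congruent to the identity modulo a common period. Hence $f$ vanishes at all conjugates of $\xi$ over $\mathbb K$. Since $\mathbb K$ is finitely generated, these conjugates become equidistributed on the unit circle. As $f$ is continuous there, it vanishes identically, contrary to $c_{m_0}\ne0$.
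\end{proof}

\end{document}
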